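\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\vk}{\mathit{vk}}
\newcommand{\negl}{\mathrm{negl}}

\begin{document}

\title{Randomized Byzantine Broadcast with a\\ Partial Public-Key Infrastructure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the resilience of randomized Byzantine broadcast when only $s$ of the $n$ parties, the sender among them, have registered public keys. Deterministic protocols are known to tolerate $t$ corruptions if $3t<n+2s$. The known converse applies to randomized protocols only when their private state leaks to the adversary. We show that without leakage the bound can be beaten. If one-way functions exist, then for every $\epsilon>0$ the sender's key alone suffices for polynomial-time broadcast with error $\epsilon$ against any number of corruptions. We then show that neither the error nor the computational assumption can be removed. When $n-s\ge3$ and $3t\ge n+2s$, every $R$-round protocol fails with probability at least $1/(R+2)$ against an efficient adversary, whatever cryptography it uses. With ideal signatures and an unbounded adversary, every such protocol fails with probability greater than $1/4$, regardless of the number of rounds.
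\end{abstract}

\section{Introduction}

In Byzantine broadcast a sender distributes a bit over a network of $n$ parties, up to $t$ of which are corrupted. The honest parties must all output the same bit, and this must be the sender's bit if the sender is honest. The number of corruptions that can be tolerated depends on what the parties know about one another before the protocol starts.

Pease, Shostak and Lamport \cite{PSL,LSP} showed that with pairwise links alone, broadcast is possible if and only if
\begin{equation}\label{eq:classical}
3t<n .
\end{equation}
Fischer, Lynch and Merritt \cite{FLM} gave a short proof of the converse by wiring copies of the parties into a ring. Randomization does not change (\ref{eq:classical}), since outside this range the error probability is bounded below by a constant \cite{KY,GY}. If every party has a signature key registered in a public-key infrastructure (PKI), then any $t<n$ can be tolerated, and Dolev and Strong \cite{DS} showed how to do so efficiently. Several setups between these extremes have been studied, including locally exchanged keys \cite{Borcherding}, compromised keys \cite{GKKY}, and correlated randomness \cite{NPSW}.

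Lenzen, Loss, Shi and Wagner \cite{LLSW} recently considered the case in which only $s$ of the parties are registered. They settled Byzantine agreement, and broadcast from an unregistered sender. For a registered sender they gave a deterministic protocol whenever
\begin{equation}\label{eq:llsw}
3t<n+2s .
\end{equation}
Their matching converse assumes that the adversary learns the private state of every party at the end of each round. It therefore covers deterministic protocols and protocols whose secrets are short-lived. It leaves open whether (\ref{eq:llsw}) limits general randomized protocols.

In this paper we answer this question. The answer depends on the error that is allowed and on the power of the adversary. For any fixed positive error and a polynomial-time adversary, (\ref{eq:llsw}) is not a barrier: one registered key, the sender's, is enough for every $t<n$. For negligible error, (\ref{eq:llsw}) is necessary. For an unbounded adversary and ideal signatures, it is necessary even for error $1/4$.

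Our protocol combines several known tools. Graded sets of unregistered keys appear in work on broadcast from proofs of work \cite{AD,KMS}, where computational effort limits the number of keys. Here the sender signs one list of keys, and each party grades that list. Comparing a grade with a random threshold is a device of Varghese and Lynch \cite{VL} and of Fitzi, Liu-Zhang and Loss \cite{FLL}, and the grading of signed values follows the proxcast of \cite{Considine}. The threshold is drawn by adding many coin flips, so that aborts have little effect, as in \cite{ABCGM,Cleve}. What makes the combination work is that the broadcast channel needed to flip the coins is available exactly when some honest grade is high enough for the coins to matter.

The converse for efficient adversaries adapts the long rings of Cohen, Haitner, Omri and Rotem \cite{CHOR}. Arguments of this kind lose a factor equal to the number of copies, which here must exceed the number of rounds. For unbounded adversaries we remove this loss. The main step is a constructive form of a two-party coin-flipping inequality \cite{HMU,HW}, close in spirit to the biased-continuation attack of \cite{BHT}, which we apply at every link of a chain.

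Section \ref{sec:problem} states the results. The two converses are proved in Sections \ref{sec:efficient} and \ref{sec:unbounded}, and the protocol is given in Section \ref{sec:ach}. Section \ref{sec:cons} treats the four-party network and repeated broadcasts.

We write $\kappa$ for the security parameter and $\negl(\kappa)$ for a function that decays faster than every inverse polynomial. The symbol $\oplus$ denotes addition modulo 2. A message that is not sent is treated as the empty message.

\section{Problem statement and main results}\label{sec:problem}

The parties communicate in synchronous rounds over private, authenticated pairwise links. A set $\mathcal S$ of $s\ge1$ parties is \emph{registered}, and the sender belongs to $\mathcal S$. The signatures of a registered party can be verified by everyone. There is no other setup. Parties may toss private coins and keep private state for the whole execution.

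The adversary chooses at most $t$ parties to corrupt before the execution starts, and controls them completely. It is \emph{rushing}: in each round it may read the messages addressed to corrupted parties before choosing its own. The sender has an input $v\in\{0,1\}$. An execution is \emph{correct} if all honest parties output the same bit, and this bit is $v$ whenever the sender is honest. A protocol has \emph{error} at most $\epsilon$ if, for both inputs and every adversary, the execution is correct with probability at least $1-\epsilon$. It is an \emph{$R$-round} protocol if every honest party always halts by round $R$.

We use two models of signatures.

\begin{enumerate}
\item In the \emph{computational model}, each registered party publishes a verification key of a digital signature scheme with deterministic verification. Corrupted parties may choose their keys arbitrarily. All parties do polynomial work per round. Adversaries are non-uniform, and cryptographic assumptions are made against such adversaries.

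\item In the \emph{ideal model}, a signature is a formal symbol $\langle i,x\rangle$, where $i\in\mathcal S$ and $x$ is a bit string. A message is a bit string together with a finite set of signatures. An honest party may send $\langle i,x\rangle$ only if it is party $i$ or has already received this symbol. The adversary may send it only if $i$ is corrupted or some corrupted party has received it. Computation is unbounded.
\end{enumerate}

Our first result is that (\ref{eq:llsw}) can be beaten.

\begin{theorem}\label{thm:ach}
Assume that one-way functions exist, and let $n\ge4$ and $0<\epsilon<1$. In the computational model with only the sender registered, there is a broadcast protocol that tolerates every $t<n$ and has error at most $\epsilon+\negl(\kappa)$. If the sender is honest, the error is $\negl(\kappa)$. The number of rounds and the running time are polynomial in
\begin{equation}\label{eq:cost}
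\kappa,\qquad n,\qquad 1/\epsilon,\qquad (n-3)^{\lceil 6/\epsilon\rceil}.
\end{equation}
\end{theorem}

The parameters $n$ and $\epsilon$ may depend on $\kappa$, provided the quantities in (\ref{eq:cost}) remain polynomial in $\kappa$. In particular, for fixed $n$ the error can be made $O(1/\log\kappa)$ in polynomial time.

The next two results show that Theorem \ref{thm:ach} cannot be extended to negligible error or to unbounded adversaries.

\begin{theorem}\label{thm:eff}
Let $n-s\ge3$ and $3t\ge n+2s$. In either model, every $R$-round protocol has error at least $1/(R+2)$. If the expected number of rounds is at most an integer $R$ against every adversary, the error is at least $1/(8R+4)$. The adversaries that achieve these bounds only run $O(R)$ copies of the program of each party.
\end{theorem}

\begin{theorem}\label{thm:unb}
Let $n-s\ge3$ and $3t\ge n+2s$. In the ideal model, for every $R$, every $R$-round protocol has error greater than $1/4$. Every protocol whose expected number of rounds is bounded uniformly over adversaries has error at least $1/4$.
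\end{theorem}

The protocol of \cite{LLSW} tolerates $t$ corruptions whenever (\ref{eq:llsw}) holds, and it errs only if a signature is forged. Together with it, the three theorems give the following characterization.

\begin{corollary}
Let $n,s,t$ be fixed, with $n-s\ge3$ and $t<n$. Assume in parts 1) and 2) that one-way functions exist.
\begin{enumerate}
\item In the computational model, polynomial-time broadcast with any fixed positive error is always possible.
\item In the computational model, broadcast with negligible error in expected polynomial time is possible if and only if $3t<n+2s$.
\item In the ideal model, broadcast with error below $1/4$ and a bounded expected number of rounds is possible if and only if $3t<n+2s$.
\end{enumerate}
\end{corollary}

\section{The converse for efficient adversaries}\label{sec:efficient}

We begin with a reduction that is used in both converses. The condition $3t\ge n+2s$ is equivalent to $t\ge s+\lceil (n-s)/3\rceil$. Since $n-s\ge3$, the unregistered parties can be divided into nonempty groups $A_0,A_1,A_2$, each of size at most $\lceil (n-s)/3\rceil$. Subscripts of groups are read modulo 3. For each $i$, the adversary may corrupt either $A_i$ or $\mathcal S\cup A_i$.

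By \emph{node $j$} we mean a copy of the programs of all members of $A_j$, with fresh coins and with the links inside the group intact. Its \emph{left port} carries the messages exchanged with $A_{j-1}$, and its \emph{right port} carries those exchanged with $A_{j+1}$. Unless stated otherwise, a node receives nothing from $\mathcal S$, and its messages to $\mathcal S$ are discarded. Its output $b_j$ is the output of a fixed member of the group.

{\it Proof of Theorem \ref{thm:eff}:} Let $\epsilon$ be the error of an $R$-round protocol, and put $m=R+2$. Connect nodes $0,1,\ldots,m$ in a line, joining the right port of each node to the left port of the next. The two outer ports receive nothing. Generate one set of keys for $\mathcal S$, and run two copies of $\mathcal S$ with these keys. The copy $\mathcal S^0$ has sender input 0 and is linked to nodes 0 and 1. The copy $\mathcal S^1$ has sender input 1 and is linked to nodes $m-1$ and $m$. Each copy receives nothing from the remaining group.

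Let $1\le j\le m-2$. Consider a real execution in which $\mathcal S\cup A_{j+2}$ is corrupted. The adversary holds all the registered keys, so it can simulate the whole line except for nodes $j$ and $j+1$. These two nodes are played by the honest groups. Their outer neighbors, nodes $j-1$ and $j+2$, are both copies of the corrupted group. The honest groups therefore have the same joint view as in the line, and
\begin{equation}\label{eq:edge}
\Pr\{b_j\ne b_{j+1}\}\le\epsilon .
\end{equation}

Next consider a real execution with sender input 0 in which only $A_2$ is corrupted. The adversary sends nothing to $\mathcal S$ or $A_0$. Toward $A_1$ it simulates nodes $2,\ldots,m$ with $\mathcal S^1$ removed, which requires no signing key. In the line, the messages of $\mathcal S^1$ cannot affect node $m-i$ before the end of round $i$. Hence they do not affect node 1 during the first $m-2=R$ rounds, and node 1 has the same view as the real group $A_1$. This gives $\Pr\{b_1\ne0\}\le\epsilon$. By symmetry, $\Pr\{b_{m-1}\ne1\}\le\epsilon$. One of these two events, or one of the $m-2$ events in (\ref{eq:edge}), must occur. Hence $m\epsilon\ge1$.

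If only the expected number of rounds is at most $R$, take $m=4R+2$. Inequality (\ref{eq:edge}) is unchanged. By Markov's inequality, each of the two executions with an honest sender ends within $4R$ rounds with probability at least $3/4$. Therefore $\Pr\{b_1\ne0\}$ and $\Pr\{b_{m-1}\ne1\}$ are each at most $1/4+\epsilon$, and $m\epsilon\ge1/2$. \hfill $\blacksquare$

\section{The converse for unbounded adversaries}\label{sec:unbounded}

In the preceding proof the error accumulates along the line. To prevent this, we replace the left part of the line, one node at a time, by a machine that behaves as if it were conditioned on the desired output.

A \emph{machine} in this section has one port and runs for $R$ rounds. In round $r$ it sends a message $x_r$ and then receives a message $y_r$. A \emph{responder} is a randomized strategy, with its own state, that chooses $y_r$ after seeing $x_r$. A responder is \emph{admissible} if every signature in $y_r$ appears in one of $x_1,\ldots,x_r$. The following lemma is proved in Appendix \ref{app:cond}.

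\begin{lemma}\label{lem:cond}
Let $M$ be a machine with an output bit $b$. Suppose that $\Pr\{b=v\}\ge a>0$ against every admissible responder. Then there is a machine $M'$ such that, for every admissible responder and every event $E$ determined by the responder's view,
\begin{equation}\label{eq:cond}
\Pr\nolimits_{M'}\{E\}\le\frac1a\,\Pr\nolimits_{M}\{E,\ b=v\}.
\end{equation}
In particular, against an admissible responder, $M'$ produces only transcripts that $M$ can produce.
\end{lemma}

{\it Proof of Theorem \ref{thm:unb}:} Suppose that an $R$-round protocol has error $\epsilon\le1/4$. Define
\begin{equation}\label{eq:rec}
a_1=1-\epsilon,\qquad a_{j+1}=1-\frac{\epsilon}{a_j}.
\end{equation}
If $a_j>1/2$, then $\epsilon/a_j<1/2$, so $a_{j+1}>1/2$. Thus $a_j>1/2$ for all $j$.

Fix $v\in\{0,1\}$. We construct machines $M_1,M_2,\ldots$ such that $M_j$ contains node $j$, its port is the right port of that node, and its output is $b_j$. They will have three properties.
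\begin{itemize}
\item[(P1)] Against every admissible responder, $\Pr\{b_j=v\}\ge a_j$.
\item[(P2)] Against every admissible responder, $M_j$ sends no signature before round $j$.
\item[(P3)] An adversary that corrupts $\mathcal S\cup A_{j-1}$ can simulate the part of $M_j$ that lies outside node $j$.
\end{itemize}

Let $M_1$ consist of $\mathcal S$ with sender input $v$, node 0 and node 1, all linked to one another, where $\mathcal S$ and node 0 receive nothing from $A_2$. An admissible responder is a legal strategy for an adversary that corrupts only $A_2$. The sender is honest in that execution, so (P1) holds. Properties (P2) and (P3) are immediate.

Given $M_j$, let $M_j'$ be the machine of Lemma \ref{lem:cond} with $a=a_j$. Form $M_{j+1}$ by connecting $M_j'$ to the left port of node $j+1$. Property (P3) holds because an adversary that corrupts $\mathcal S$ may send any message it likes.

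To prove (P1), let $\rho$ be an admissible responder for $M_{j+1}$. Let $\tilde\rho$ be node $j+1$ with $\rho$ attached to its right port. Node $j+1$ cannot sign and receives nothing from $\mathcal S$, and $\rho$ only returns signatures that it was given. Hence $\tilde\rho$ is an admissible responder for $M_j$.

The interaction of $M_j$ with $\tilde\rho$ is a real execution in which $A_j$ and $A_{j+1}$ are honest. Indeed, the adversary corrupts $\mathcal S\cup A_{j-1}$, uses (P3) toward $A_j$, and runs $\rho$ toward $A_{j+1}$. It can do the latter because $A_{j+2}=A_{j-1}$ and it is rushing. The two honest groups disagree with probability at most $\epsilon$, so (\ref{eq:cond}) gives
\begin{equation}
\Pr\nolimits_{M_j'}\{b_{j+1}\ne v\}
\le\frac{1}{a_j}\Pr\nolimits_{M_j}\{b_{j+1}\ne v,\ b_j=v\}
\le\frac{\epsilon}{a_j}.
\end{equation}
This is (P1) for $M_{j+1}$. By the last statement of Lemma \ref{lem:cond}, $M_j'$ sends $\tilde\rho$ no signature before round $j$. Node $j+1$ therefore has no signature to send before round $j+1$, which is (P2).

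Now take $v=0$, and choose $j>R$ with $j+1\equiv0\pmod 3$. Against node $j+1$ and an admissible responder, $M_j'$ sends no signature in any of the $R$ rounds. Let $F^0$ be $M_j'$ with all signatures deleted from its outgoing messages. The deletion has no effect in these interactions. So if $F^0$ is attached to the $A_2$-port of a copy of $A_0$, then that copy outputs 0 with probability greater than $1/2$, whatever admissible responder is attached to its $A_1$-port.

Repeat the construction with $v=1$ and with the names $A_1$ and $A_2$ exchanged. We obtain a machine $F^1$ for the $A_1$-port that never sends a signature. It makes the copy of $A_0$ output 1 with probability greater than $1/2$, against every admissible responder on the $A_2$-port.

Attach both $F^0$ and $F^1$ to the same copy of $A_0$. Neither sends signatures, so each is an admissible responder. The copy then outputs each of the two bits with probability greater than $1/2$, which is impossible.

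Finally, suppose that the expected number of rounds is at most $R_0$ against every adversary, and let $\delta>0$. Stop the protocol after $\lceil R_0/\delta\rceil$ rounds and let undecided parties output 0. This increases the error by at most $\delta$, so $\epsilon+\delta>1/4$ for every $\delta>0$. \hfill $\blacksquare$

The recursion (\ref{eq:rec}) has a real fixed point exactly when $\epsilon\le1/4$. The same recursion gives Shearer's threshold for the local lemma on a long path \cite{Shearer}.

\section{Achievability}\label{sec:ach}

We call the $n-1$ parties other than the sender \emph{recipients}. One-way functions yield existentially unforgeable signatures \cite{Rompel} and pseudorandom generators \cite{HILL}, and these are the only primitives we use. Put
\begin{equation}
G=\lceil 6/\epsilon\rceil+1 .
\end{equation}

The protocol has three steps. First, the recipients generate unregistered keys and pass them around. Second, the sender signs its input together with a list of keys, and each recipient gives this announcement a grade between 0 and $G$. Honest grades differ by at most one, and a grade of at least 2 guarantees that all honest recipients hold the same list and appear in it. Third, the recipients use the listed keys to draw a common random threshold. Each accepts the announcement if its grade reaches the threshold.

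\subsection{Collecting keys}

Each recipient $p$ generates a fresh signature key pair with verification key $\vk_p$ of a fixed length. In round $g=1,\ldots,G$, it sends to each other recipient $q$ the set
\begin{equation}\label{eq:flood}
D^g_{p\to q}=\{\vk_p\}\cup\bigcup_{w\ne p,q}D^{g-1}_{w\to p}.
\end{equation}
Here $w$ ranges over recipients, $D^{g-1}_{w\to p}$ is the set that $p$ received from $w$ in the previous round, and all sets $D^0$ are empty. Let $c_0=0$ and $c_g=1+(n-3)c_{g-1}$. A set received in round $g$ is replaced by the empty set if it is malformed or has more than $c_g$ elements. This never happens to a set sent by an honest recipient. Define
\begin{equation}
K_p^g=\{\vk_p\}\cup\bigcup_{i\le g}\ \bigcup_{w\ne p}D^i_{w\to p}.
\end{equation}
These sets increase with $g$, and their size is at most $N_0=1+(n-2)\sum_{g=1}^G c_g$. Since $c_g\le g(n-3)^{g-1}$,
\begin{equation}\label{eq:N}
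N\triangleq(n-1)N_0\le n^2G^2(n-3)^{G-1}.
\end{equation}

\begin{lemma}\label{lem:keys}
If $p$ and $q$ are distinct honest recipients, then $\vk_q\in K_p^1$, and $K_q^g\subseteq K_p^{g+1}$ for $1\le g<G$.
\end{lemma}

\begin{IEEEproof}
The first claim holds because $\vk_q\in D^1_{q\to p}$. For the second, let $i\le g$. If $w\ne p,q$, then $D^i_{w\to q}\subseteq D^{i+1}_{q\to p}\subseteq K_p^{g+1}$ by (\ref{eq:flood}). The remaining set $D^i_{p\to q}$ consists of $\vk_p$ and of keys that $p$ received in round $i-1$, so it also lies in $K_p^{g+1}$.
\end{IEEEproof}

\subsection{Grading the announcement}

Each recipient $p$ sends $K_p^G$ to the sender. The sender discards malformed sets and sets with more than $N_0$ elements. It lets $L$ be the union of the others and signs the pair $(v,L)$.

An \emph{announcement} is a pair consisting of a bit and a set of at most $N$ keys, accompanied by a valid signature under the sender's registered key. Announcements are regarded as different only if their pairs differ.

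The parties now run $2G$ rounds, numbered from 1. In round 1 the sender sends its announcement to all recipients. A recipient that obtains a new announcement in round $i<2G$ forwards it to all recipients in round $i+1$, but it forwards at most two announcements in total. It reads at most two from each link in each round.

Let $f_p$ be the first round in which $p$ holds an announcement, and let $e_p$ be the first round in which it holds two different ones. Either may be infinite. When $f_p<e_p$, write $(v_p,L_p)$ for its first announcement. The \emph{grade} $\gamma_p$ is the largest $g\in\{1,\ldots,G\}$ such that
\begin{equation}\label{eq:grade}
f_p\le G+1-g,\qquad e_p>G+g,\qquad K_p^g\subseteq L_p .
\end{equation}
If there is no such $g$, then $\gamma_p=0$.

\begin{lemma}\label{lem:grade}
\begin{enumerate}
\item If the sender is honest and its signature is not forged, then every honest recipient $p$ has $\gamma_p=G$ and $v_p=v$.
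\item If an honest recipient $p$ has $\gamma_p=g\ge2$, then every honest recipient $q$ satisfies $\gamma_q\ge g-1$, $(v_q,L_q)=(v_p,L_p)$ and $\vk_q\in L_p$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
In part 1) we have $f_p=1$, $e_p=\infty$ and $K_p^G\subseteq L$.

In part 2) we may assume that $q\ne p$. Recipient $p$ forwards its announcement in round $f_p+1$, so $f_q\le G+1-(g-1)$. If $e_q\le G+g-1$, then $q$ has forwarded two announcements by round $G+g\le2G$, which contradicts $e_p>G+g$. Thus $e_q>G+g-1$. In particular, the only announcement that $q$ holds through round $G+1$ is the one that $p$ forwarded. By Lemma \ref{lem:keys}, $K_q^{g-1}\subseteq K_p^g\subseteq L_p$. Hence $q$ satisfies (\ref{eq:grade}) with $g-1$ in place of $g$, and $\vk_q\in L_p$.
\end{IEEEproof}

\subsection{Drawing a common threshold}

Suppose that all honest recipients hold the same list $L$, with $|L|\le N$, and that $L$ contains all their keys. We regard each key in $L$ as a participant. Keys that do not belong to honest recipients are controlled by the adversary. It does not matter that a corrupted party may control many keys, or that the honest recipients do not know who owns which key.

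The following lemma is the protocol of Dolev and Strong \cite{DS} with keys in place of party names. Its proof is recalled in Appendix \ref{app:ds}.

\begin{lemma}\label{lem:ds}
Under the assumption above, for each $k\in L$ there is an $N$-round procedure by which $k$ can send a string of a prescribed length. Unless a signature under an honest key is forged or two honest keys coincide, all honest recipients obtain the same result, which is either a string or $\bot$. If $k$ is honest, the result is its string.
\end{lemma}

The participants therefore have a broadcast channel, and they use it to flip coins as in \cite{Blum}. A direct commit-and-reveal choice of the threshold would not suffice. The adversary could abort and restart it up to $N$ times, and $N$ exceeds the number of possible thresholds. Instead we let the threshold depend on the sum of many coins, on a scale that $N$ aborts barely affect.

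Let $\Phi:\{0,1\}^\kappa\to\{0,1\}^{3\kappa}$ be a pseudorandom generator. Each $k\in L$ first broadcasts a uniform string $\sigma_k\in\{0,1\}^{3\kappa}$, and a missing string is read as all zeros. Following Naor \cite{Naor}, a commitment to a bit $\beta$ is the tuple
\begin{equation}\label{eq:commit}
\bigl(\Phi(z_k)\oplus\beta\sigma_k\bigr)_{k\in L},
\end{equation}
where the seeds $z_k$ are independent and uniform. It is opened by revealing $\beta$ and all the seeds.

Initially all keys are \emph{active}. The participants perform $J=(NG)^2$ trials, each as follows.
\begin{enumerate}
\item In increasing lexicographic order, each active key broadcasts a commitment to a fresh uniform bit.
\item In decreasing lexicographic order, each active key broadcasts its opening.
\item If all openings are valid, the \emph{value} of the trial is the sum modulo 2 of the opened bits. Otherwise the value is 0, and every key whose opening is missing or invalid becomes inactive.
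\end{enumerate}
Let $X'$ be the number of trials with value 1. The threshold is
\begin{equation}\label{eq:T}
T=2+\bigl(\lfloor X'/N\rfloor \bmod (G-1)\bigr)\in\{2,\ldots,G\}.
\end{equation}
The next lemma is proved in Appendix \ref{app:coin}.

\begin{lemma}\label{lem:coin}
Suppose that the procedure is run over an ideal broadcast channel with at least one honest key. For every polynomial-time adversary, every initial state of that adversary, and every $g$,
\begin{equation}
\Pr\{T=g\}\le\frac{6}{G-1}+\negl(\kappa).
\end{equation}
The negligible term does not depend on the initial state or on $g$.
\end{lemma}

\subsection{The decision}

Each recipient $p$ with $\gamma_p\ge1$ runs the threshold procedure on its list $L_p$, using Lemma \ref{lem:ds} for every broadcast. The schedule is fixed in advance by reserving $N$ time slots for each pass through the list. Whatever it receives, $p$ obtains from (\ref{eq:T}) a number $T_p\in\{2,\ldots,G\}$. It \emph{accepts} if $\gamma_p\ge T_p$. A recipient that accepts outputs $v_p$, and every other recipient outputs 0. The sender outputs $v$.

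{\it Proof of Theorem \ref{thm:ach}:} Except with negligible probability, no signature under an honest key is forged and no two honest keys coincide. If the sender is honest, then by Lemma \ref{lem:grade} every honest recipient has grade $G\ge T_p$, accepts, and outputs $v$.

Suppose that the sender is corrupted and that at least one recipient is honest. Let $g^*$ be the largest grade of an honest recipient. It is fixed before the threshold procedure starts. If $g^*\le1$, no honest recipient accepts, and all of them output 0.

If $g^*\ge2$, Lemma \ref{lem:grade} shows that all honest recipients have grade $g^*$ or $g^*-1$. They hold the same announcement, and its list contains all their keys. By Lemma \ref{lem:ds} they compute the same threshold $T$. They therefore make the same decision unless $T=g^*$.

To bound the probability of this event, define an adversary for the ideal broadcast channel. Its initial state is the entire execution before the threshold procedure, including the honest signing keys. It runs the real adversary and simulates the honest messages of Lemma \ref{lem:ds}. For each corrupted key, it submits to the ideal channel the result obtained by a fixed honest recipient. The real and ideal executions coincide unless a forgery or a key collision occurs. By Lemma \ref{lem:coin},
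\begin{equation}
\Pr\{g^*\ge2,\ T=g^*\}\le\frac{6}{G-1}+\negl(\kappa)\le\epsilon+\negl(\kappa).
\end{equation}

The protocol uses $3G+1$ rounds before the threshold procedure, and then $N+2NJ$ broadcasts of $N$ rounds each. The total is $O(N^4G^2)$ rounds. All messages have length polynomial in $\kappa$ and $N$, so (\ref{eq:N}) gives the bound (\ref{eq:cost}). \hfill $\blacksquare$

\section{Four parties and repeated broadcasts}\label{sec:cons}

The smallest case to which all three theorems apply is $n=4$, $s=1$, $t=2$. Here $c_g=g$ and $N=3(G^2+G+1)$, so the protocol has $O(G^{10})$ rounds. Combining this with Theorems \ref{thm:eff} and \ref{thm:unb} gives the following.

\begin{corollary}
Let $n=4$, $s=1$ and $t=2$. If one-way functions exist and $R$ is polynomially bounded in $\kappa$, the least error of an $R$-round protocol in the computational model lies between $1/(R+2)$ and $O(R^{-1/10})+\negl(\kappa)$. In the ideal model it is at least $1/4$ for every $R$.
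\end{corollary}

For any $n$, the error of Theorem \ref{thm:ach} need only be paid once.

\begin{proposition}
After one execution of the protocol of Section \ref{sec:ach}, the sender can broadcast polynomially many further messages in $N+1$ rounds each. The probability that any of these broadcasts fails is at most $\epsilon+\negl(\kappa)$.
\end{proposition}

\begin{IEEEproof}
The proof of Theorem \ref{thm:ach} shows that, except with the stated probability, either all honest recipients accept or none does, and that all accept if the sender is honest. If none accepts, they output a default value in every later broadcast. If all accept, they hold a common list $L$ that contains their keys. They add the sender's registered key to $L$ and apply Lemma \ref{lem:ds}, with $N+1$ in place of $N$, to each later message.
\end{IEEEproof}

\section{Conclusion}

With a registered sender, $3t<n+2s$ is the exact threshold for broadcast with negligible error, and also for information-theoretic broadcast with error below $1/4$. It places no restriction on computationally secure broadcast with a small positive error. The protocol that shows this relies on signing keys and commitments that stay secret for many rounds, which the leakage model of \cite{LLSW} excludes.

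Two quantitative questions remain. For $n\ge5$ our protocol has cost exponential in $1/\epsilon$, whereas Theorem \ref{thm:eff} requires only $\Omega(1/\epsilon)$ rounds. We do not know whether polynomial cost is possible. We also do not know whether the constant $1/4$ in Theorem \ref{thm:unb} is optimal.

\appendices

\section{Proof of Lemma \ref{lem:cond}}\label{app:cond}

We consider only transcripts whose replies are admissible and whose messages $x_r$ can be produced by $M$. There are countably many of these. For a transcript $\tau$ of fewer than $R$ complete rounds, let $\pi(x|\tau)$ be the conditional probability that $M$ sends $x$ next. For a transcript of $R$ rounds, let $\alpha(\tau)$ be the conditional probability that $b=v$. Neither quantity depends on the responder, because the two sides use independent coins and interact only through the transcript.

Extend $\alpha$ to shorter transcripts by backward induction:
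\begin{equation}
\alpha(\tau x)=\inf_y\alpha(\tau xy),\qquad
\alpha(\tau)=\sum_x\pi(x|\tau)\,\alpha(\tau x).
\end{equation}
The infimum is over admissible replies, and the empty reply is always admissible. A responder that always comes within $\delta$ of the infimum achieves $\Pr\{b=v\}\le\alpha(\emptyset)+R\delta$. Hence $\alpha(\emptyset)\ge a$.

Let $M'$ send $x$ after $\tau$ with probability
\begin{equation}
\pi'(x|\tau)=\pi(x|\tau)\,\frac{\alpha(\tau x)}{\alpha(\tau)} .
\end{equation}
These numbers sum to one. They are defined at every transcript that is reached, because $\alpha(\emptyset)>0$, and $\pi'(x|\tau)>0$ implies $\alpha(\tau xy)\ge\alpha(\tau x)>0$. After an inadmissible reply, let $M'$ send only empty messages.

Let $\tau$ be a complete transcript that $M'$ can produce, and let $\tau_r$ be its first $r$ rounds. Since $\alpha(\tau_{r-1}x_r)\le\alpha(\tau_r)$,
\begin{equation}\label{eq:tele}
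\prod_{r=1}^R\pi'(x_r|\tau_{r-1})
\le\prod_{r=1}^R\pi(x_r|\tau_{r-1})\frac{\alpha(\tau_r)}{\alpha(\tau_{r-1})}
\le\frac{\alpha(\tau)}{a}\prod_{r=1}^R\pi(x_r|\tau_{r-1}).
\end{equation}
Let $h(\tau)$ be the probability that the responder, when fed $x_1,\ldots,x_R$ in turn, gives the replies in $\tau$ and $E$ occurs. Multiply (\ref{eq:tele}) by $h(\tau)$ and sum over $\tau$. The left side becomes $\Pr_{M'}\{E\}$, and the right side is at most $a^{-1}\Pr_M\{E,\ b=v\}$. \hfill $\blacksquare$

\section{Proof of Lemma \ref{lem:ds}}\label{app:ds}

Give each invocation a distinct serial number $\ell$. A \emph{chain of length $i$ for $x$} is a set of valid signatures on $(\ell,k,x)$ under $i$ distinct keys of $L$, one of which is $k$.

An honest owner of $k$ records its string in round 0 and sends a chain of length 1 to all recipients in round 1. In round $i\le N$, a recipient reads at most two chains from each link. Suppose that it reads a chain of length at least $i$ for a string $x$ that it has not recorded, and that it has recorded fewer than two strings. It then records $x$. If $i<N$, it also adds its own signature and sends the chain to all recipients in round $i+1$. Its result is $x$ if $x$ is the only string it recorded, and $\bot$ otherwise.

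Assume that there is no forgery and no key collision. We claim that if an honest $p$ records $x$, then every other honest $q$ records either $x$ or two strings. This is clear if $p$ owns $k$. Otherwise, consider the chain that made $p$ record $x$ in round $i$. It does not contain $p$'s signature. If it contains $q$'s signature, then $q$ has already recorded $x$. If it does not, then $i\le|L|-2<N$, and $q$ receives from $p$ a chain of length at least $i+1$ in round $i+1$. This proves the claim.

It follows that if one honest recipient records exactly one string, then all of them record exactly that string. If $k$ is honest, every honest recipient records its string, and no chain exists for any other string. \hfill $\blacksquare$

\section{Proof of Lemma \ref{lem:coin}}\label{app:coin}

Fix an honest key $k^*$. It never becomes inactive. At most $2^{2\kappa}$ strings have the form $\Phi(z)\oplus\Phi(z')$. So, except with probability $2^{-\kappa}$, the string $\sigma_{k^*}$ is not of this form. We condition on this event, under which no commitment can be opened to both bits. For every choice of the strings $\sigma_k$, the tuple (\ref{eq:commit}) is pseudorandom for both values of $\beta$, so the commitment is computationally hiding.

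In trial $j$, define three bits.
\begin{itemize}
\item $\beta_j$ is the bit to which $k^*$ commits.
\item $\eta_j$ is the sum modulo 2, over the active keys smaller than $k^*$, of the bits to which their commitments can be opened. A commitment that cannot be opened contributes 0.
\item $\zeta_j$ is the sum modulo 2 of the bits validly opened by the active keys larger than $k^*$.
\end{itemize}
Put $\xi_j=\beta_j\oplus\eta_j\oplus\zeta_j$.

Condition on the complete state of the execution just before $k^*$ commits in trial $j$. This state determines $\xi_1,\ldots,\xi_{j-1}$ and $\eta_j$. The bit $\zeta_j$ is produced before $k^*$ opens. It can therefore be sampled in polynomial time from the state and from $k^*$'s commitment, without $\beta_j$. By hiding,
\begin{equation}\label{eq:bias}
\bigl|\Pr\{\xi_j=1\mid\text{state}\}-\tfrac12\bigr|\le\nu(\kappa)
\end{equation}
for a negligible function $\nu$. One function $\nu$ serves for all trials and all states, since the worst state for each $\kappa$ can be given to a distinguisher as non-uniform advice. By (\ref{eq:bias}), the sum $X=\sum_{j=1}^J\xi_j$ is within total variation distance $J\nu(\kappa)$ of a binomial variable with parameters $J$ and $1/2$.

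If no key becomes inactive in trial $j$, the value of that trial is $\xi_j$. Fewer than $N$ trials make a key inactive, and these trials have value 0. Therefore
\begin{equation}
0\le X-X'<N .
\end{equation}
Put $Q=N(G-1)$. By (\ref{eq:T}), the event $T=g$ confines $X'$ to $N$ consecutive residues modulo $Q$. It thus confines $X$ to a fixed set of at most $2N$ residues.

It remains to bound the binomial probability of one residue class. The binomial mass function $\phi$ is unimodal, with a mode $\mu$ and with $\phi(\mu)\le J^{-1/2}$. For a member $x$ of the class with $x\le\mu-Q+1$, the value $\phi(x)$ is at most the average of $\phi$ over $x,\ldots,x+Q-1$. For a member with $x\ge\mu+Q$, it is at most the average over $x-Q+1,\ldots,x$. These windows are disjoint, and at most two members of the class remain. The class therefore has probability at most $1/Q+2J^{-1/2}$. Since $J=(NG)^2$,
\begin{equation}
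\Pr\{T=g\}\le2N\left(\frac{1}{N(G-1)}+\frac{2}{NG}\right)+J\nu(\kappa)+2^{-\kappa}
\le\frac{6}{G-1}+\negl(\kappa).
\end{equation}
\hfill $\blacksquare$

\end{document}
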